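# Polygonal Faber–Krahn inequalities: convex vertices, nonpositive curvature, and the p-Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the regular $n$-gon uniquely minimizes the first Dirichlet eigenvalue among simple polygons of given area with at most $n$ *convex* vertices, whatever the number of reflex vertices. This answers a question of H. Wang. The same bound holds for convex geodesic $n$-gons in every Hadamard surface. For each $1<p<\infty$ and all sufficiently large $n$, we also prove the polygonal Faber–Krahn and Saint-Venant inequalities for the $p$-Laplacian. The main tool is a new rearrangement onto right triangles.

## 1. Introduction

Fix $1<p<\infty$ and $1\le q\le p$. Write $\langle\cdot\rangle_\Omega$ for the average over a bounded domain $\Omega$ in a Riemannian surface. For $\Gamma\subset\partial\Omega$ put
$$
\Lambda(\Omega,\Gamma)=\inf_u\frac{\langle|\nabla u|^p\rangle_\Omega^{2/p}}{\langle|u|^q\rangle_\Omega^{2/q}},\qquad \mathcal F(\Omega)=|\Omega|\,\Lambda(\Omega,\partial\Omega),
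$$
where $u\ne0$ is Lipschitz and vanishes near $\Gamma$. The functional $\mathcal F$ is scale invariant. For $p=q=2$ it is $|\Omega|\lambda_1(\Omega)$. In general, $q=p$ corresponds to the first eigenvalue of the $p$-Laplacian, and $q=1$ to the $p$-torsional rigidity. Let $R_n$ be a regular Euclidean $n$-gon.

### Previous results

Pólya and Szegő [PS] conjectured that $\mathcal F(P)\ge\mathcal F(R_n)$ for every $n$-gon $P$ when $p=2$ and $q\in\{1,2\}$. They proved it for $n=3,4$. Cheng, Gui, Hu and Li [CGHL] proved the case $p=q=2$ for convex polygons and large $n$.

The strongest result so far is due to Wang [W]. For $p=2$, $1\le q\le2$ and $n\ge3$, the regular $n$-gon is the unique minimizer among simple planar polygons with at most $n$ *sides*. Bogosel, Bucur and Fragalà [BBF] also proved the case $q=1$, and Li [Li] the case $q=2$.

Wang asks whether it suffices to bound the number of *convex vertices* by $n$. He proves this for $n=3,4$. For $n\ge5$ he proves local minimality, and the inequality for polygons with at most $n-1$ convex vertices, and leaves the question open.

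For $p\ne2$ I know only the cases $n=3,4$, which follow from Steiner symmetrization, and the limiting case $p=1$ of the Cheeger constant [BF].

### New results

A *Hadamard surface* is a smooth, complete, simply connected surface of curvature $K\le0$. We consider two classes:

- **(a)** simple planar polygons with at most $n$ convex vertices and any number of reflex vertices;
- **(b)** convex geodesic polygons with at most $n$ sides in any Hadamard surface.

**Theorem 1.** *Let $p=2$, $1\le q\le 2$ and $n\ge3$. Every $P$ in class (a) or (b) satisfies $\mathcal F(P)\ge\mathcal F(R_n)$. In particular,*
$$|P|\lambda_1(P)\ge|R_n|\lambda_1(R_n).$$
*Equality holds only if $P$ is isometric to a regular Euclidean $n$-gon.*

**Theorem 2.** *For all $1<p<\infty$ and $1\le q\le p$ there is $N(p,q)$ such that, for $n\ge N(p,q)$, every $P$ in class (a) or (b) satisfies $\mathcal F(P)\ge\mathcal F(R_n)$. If $P$ is in class (b), or is a simple planar polygon with at most $n$ sides, equality holds only for the regular Euclidean $n$-gon.*

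Theorem 1 uses one result from [W], a convexity property of isosceles triangles stated in Section 2. Theorem 2 uses no result from [CGHL, W, BBF, Li]. Its threshold is not explicit, and for $p\neq 2$ the range $5\le n<N(p,q)$ is not settled here.

The scheme of partitioning, comparing cells with triangles, and using a supporting line comes from [BBF, W, Li], and goes back to Solynin and Zalgaller [SZ]. The new ingredients are:

1. a rearrangement onto *right* triangles, valid for every $p$ and in nonpositive curvature (Section 3);
2. the conversion of reflex vertices into negative curvature (Section 5);
3. a supporting line for general $p$ (Section 6).

## 2. The triangle profile

**Lemma 3.** *Suppose $\Omega$ is partitioned into finitely many polygons $Q_j$, with $\Gamma_j\subset\Gamma\cap\partial Q_j$ and $\Lambda(Q_j,\Gamma_j)\ge L>0$. Then $\Lambda(\Omega,\Gamma)\ge L$.*

*Proof.* Put $\omega_j=|Q_j|/|\Omega|$. Since $q\le p$, Jensen's inequality gives
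$$
\langle|u|^q\rangle_\Omega\le L^{-q/2}\sum_j\omega_j\langle|\nabla u|^p\rangle_{Q_j}^{q/p}\le L^{-q/2}\langle|\nabla u|^p\rangle_\Omega^{q/p}.\qquad\square
$$

For $0<\theta<\pi/2$ let $T_\theta=\{0<x<1,\ 0<y<x\tan\theta\}$. Its *base* is the side $x=1$. Put
$$F(\theta)=|T_\theta|\,\Lambda(T_\theta,\text{base}).$$
The polygon $R_n$ consists of $2n$ triangles similar to $T_{\pi/n}$. Lemma 3 and even reflection of test functions give $\mathcal F(R_n)=2nF(\pi/n)$.

Consider the following condition.

> **(S$_n$)** There are $s>0$ and $0<\beta<\pi/n$ such that $F(\theta)\ge s(\theta-\beta)$ on $(0,\pi/2)$, with equality exactly at $\theta=\pi/n$.

**Proposition 4.** *Assume (S$_n$). If $P$ is in class (a) or (b) and has $m\le n$ convex vertices, then*
$$\mathcal F(P)\ge \mathcal F(R_n)+2(n-m)s\beta. \tag{1}$$
*In class (b), $\mathcal F(P)=\mathcal F(R_n)$ only for the regular Euclidean $n$-gon. If $p=2$, the same is true in class (a).*

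We use the following result.

**Theorem A** (Wang [W, Theorem A]). *Let $p=2$ and $1\le q\le2$. Let $I_\alpha$ be an isosceles triangle with apex angle $\alpha$. Then $\alpha\mapsto|I_\alpha|\Lambda(I_\alpha,\text{base})$ has positive second derivative on $(0,\pi)$.*

By Lemma 3 and reflection, this function equals $2F(\alpha/2)$. The test function $1-x$ gives $F(0+)=0$. Hence the tangent to $F$ at $\pi/n$ verifies (S$_n$), and Theorem 1 follows from Proposition 4. For $p=q=2$ and $n\ge4$, condition (S$_n$) is also proved in [Li, Proposition 4.1].

In Section 6 we prove (S$_n$) for all $p,q$ and large $n$. Theorem 2 then follows from Proposition 4, since a nonconvex polygon with at most $n$ sides has $m<n$.

## 3. Rearrangement onto a right triangle

In Sections 3 and 4, polygons are closed geodesic polygons in a Hadamard surface. Such a polygon is convex if its angles are at most $\pi$. Write $\mathcal K(Q)=\int_Q|K|$.

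A *half-cell* is a convex polygon $Q$ with a distinguished side $HV$, its base, such that the *opening*
$$
\theta(Q)=\pi-\max(\gamma_H,\pi/2)-\gamma_V-\mathcal K(Q)
$$
is positive. Here $\gamma_H,\gamma_V$ are the angles at $H,V$. The opening is less than $\pi/2$, and $T_\theta$ has opening $\theta$.

**Proposition 5.** *Let $Q$ be a half-cell of opening $\theta$, and let $T$ be the dilate of $T_\theta$ with $|T|=|Q|$. Let $u\ge0$ be Lipschitz on $Q$ and vanish near the base. There is a Lipschitz function $\tilde u\ge0$ on $T$, vanishing on the base and equimeasurable with $u$, such that*
$$\int_T|\nabla\tilde u|^p\le\int_Q|\nabla u|^p.$$
*Consequently $|Q|\Lambda(Q,\text{base})\ge F(\theta)$.*

*Proof.* Put $k=\cot\theta$. Then $\mathcal K(Q)\le\pi/2-\theta\le k$.

**Step 1. Coordinates.** Call the part of $\partial Q$ outside the base the *free arc*. Traverse it from $H$ to $V$, and orient the surface so that $Q$ lies on its right. Assign to $H$ the turning angle $\tau_0=(\pi/2-\gamma_H)_+<\pi/2$, and to each interior vertex of the arc its exterior angle. By Gauss–Bonnet these angles sum to $\pi-\theta>\pi/2$.

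The accumulated turning therefore reaches $\pi/2$ during the turn at some interior vertex $W$. Take positively oriented Fermi coordinates $(x,y)$ with origin $W$, in which $\partial_y$ is the direction at that moment and $\{y=0\}$ is a geodesic. These coordinates are global. The metric is $dy^2+G^2dx^2$, where
$$
G(x,0)=1,\qquad G_y(x,0)=0,\qquad G_{yy}=|K|G.
$$
In particular $yG_y\ge0$.

Let $\psi$ be the angle from $\partial_x$ to the tangent of a unit-speed geodesic. Then
$$
\dot y=\sin\psi,\qquad G\dot x=\cos\psi,\qquad \dot\psi=(G_y/G)\cos\psi .
$$
So $\cos\psi$ never changes sign along a geodesic. Also, $y$ is convex where $y\ge0$ and concave where $y\le0$. We apply this to the three parts of $\partial Q$, always measuring $\psi$ in the direction from $H$ to $V$.

- From $W$ to $V$, the angle starts at $\pi/2$, drops at vertices by a total of $\pi/2-\theta$, and moves toward $\pi/2$ along edges. Thus $\theta\le\psi\le\pi/2$ and $y_V>0$.
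- Going backward from $W$ to $H$, the angle starts at $\pi/2$, rises at vertices by a total of $\pi/2-\tau_0$, and moves toward $\pi/2$ along edges. Thus $\pi/2\le\psi\le\pi-\tau_0$ and $y_H\le0$.
- The base leaves $H$ with $-\pi/2<\psi\le\pi-\tau_0-\gamma_H\le\pi/2$, so $\dot x\ge0$ on it. Moreover $\dot y>0$ on it. Indeed, $\dot y\le0$ at a point with $y\le0$ would force $y_V\le0$, and $\dot y\le0$ at a point with $y>0$ would force $y_H>0$.

It follows that
$$Q=\{y_H\le y\le y_V,\ \ell(y)\le x\le r(y)\},$$
where $r$ is nondecreasing, $\ell$ is nonincreasing for $y\le0$, and $0\le G\ell'\le k$ for $y\ge0$.

**Step 2. Slices.** For $J\subset\mathbb R$ put $L_y(J)=\int_JG(x,y)\,dx$. For $E\subset Q$ let $w_E(y)$ be the $L_y$-length of the slice of $E$ at height $y$. Then $\int w_E=|E|$.

Let $J\subset[\ell(y),r(y)]$ and $y\le y+b\le y_V$. If $y\le\eta\le0$, then $J\times[\eta,0]\subset Q$, so
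$$
-\partial_\eta L_\eta(J)=\int_J\int_\eta^0|K|G\,dy'\,dx\le\mathcal K(Q)\le k .
$$
For $\eta\ge0$ we have $\partial_\eta L_\eta(J)\ge0$. Let $b_-$ and $b_+$ be the lengths of the parts of $[y,y+b]$ below and above $0$. Using also the properties of $\ell$, we obtain
$$
L_{y+b}(J)\ge L_y(J)-kb_-,\qquad
L_{y+b}\big([\ell(y),\ell(y+b))\big)\le kb_++C_1b^2. \tag{2}
$$
The last interval may be empty, and $C_1$ depends only on $Q$.

Apply (2) to whole slices and subdivide $[y,y+b]$ finely. Since $w_Q(y_V)=0$, we get
$$
w_Q(y+b)\ge w_Q(y)-kb\qquad(y\in\mathbb R,\ b\ge0). \tag{3}
$$

Write $w\prec_\rho \bar w$ if
$$
\bar w(y+b)\ge w(y)+a-kb\quad\text{whenever } w(y)>0,\ \ a,b\ge0,\ \ a^2+b^2\le\rho^2 .
$$
Let $E^\rho$ be the set of points of $Q$ within distance $\rho$ of some point of $E$. Fix $\delta,\sigma>0$. We claim that, for all small $\rho$ and all relatively open $E\subset Q$ at distance at least $\delta$ from the base,
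$$
w_E\prec_\rho w_{E^{(1+\sigma)\rho}}. \tag{4}
$$

Let $J\neq\emptyset$ be the slice of $E$ at height $y$. For small $\rho$ we have $y+b<y_V$. Attach to $J$ an interval $J'$ starting at $\sup J$, with $L_{y+b}(J')=a+C_1\rho^2$. Every point of $(J\cup J')\times\{y+b\}$ has distance at most $\rho+O(\rho^2)$ from $E$. In particular $J'$ does not reach the base. By (2), the part of this set lying in $Q$ has length at least $w_E(y)+a-kb$. This proves (4).

Let $w^*$ be the right-continuous decreasing rearrangement of $w$ on $[0,\infty)$. The relation $\prec_\rho$ passes to rearrangements. Indeed, suppose $w^*(y)>t\ge0$. The set $A=\{w>t\}$ has measure greater than $y$. On $A+[0,b]$, which has measure greater than $y+b$, we have $\bar w>t+a-kb$. Hence $\bar w^*(y+b)\ge t+a-kb$, and we let $t\uparrow w^*(y)$.

The same argument applied to (3) shows that $w_Q^*(y)+ky$ is nondecreasing.

**Step 3. A map on sets.** The following construction is a variant of isotonic regression. Let $\Sigma=\{0<ky<x\}\subset\mathbb R^2$, so that $T=\Sigma\cap\{x<x_0\}$ with $x_0^2=2k|Q|$. For a Borel set $E\subset Q$ put $w=w_E^*$ and
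$$
\Phi_E(x,y)=\int_0^y\big(w(\eta)-(x-k\eta)_+\big)\,d\eta,\qquad x>0,\quad y\in[0,\infty].
$$
Let $Y_E(x)\in[0,\infty]$ be the largest maximizer of $\Phi_E(x,\cdot)$, and define
$$S(E)=\{(x,y)\in\Sigma:\ y<Y_E(x)\}.$$
We prove four properties.

*(i) $Y_E$ is nonincreasing, and $E\subset E'$ implies $S(E)\subset S(E')$.*

Increasing the integrand pointwise cannot decrease the largest maximizer.

*(ii) $|S(E)|=|E|$.*

Consider the convex function
$$
M(x)=\max_{y}\Big[\frac{(x-ky)_+^2}{2k}-\int_y^\infty w\Big].
$$
The maximum is attained at $Y_E(x)$. So for almost every $x$, the derivative $M'(x)=(x/k-Y_E(x))_+$ is the length of the vertical slice of $\Sigma\setminus S(E)$. We have $M(0)=0$. For large $x$ we have $Y_E(x)=0$ and $M(x)=x^2/(2k)-|E|$. Integrating $M'$ proves (ii).

*(iii) $S(Q)\subset\{x\le x_0\}$.*

Since $w_Q^*+ky$ is nondecreasing, $\Phi_Q(x,\cdot)$ is convex on $[0,x/k]$. It is nondecreasing afterward. For $x>x_0$ its value at infinity is negative, so $Y_Q(x)=0$.

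*(iv) If $w_E^*\prec_\rho w_{E'}^*$, then every point of $\Sigma$ within distance $\rho$ of a point of $S(E)$ lies in $S(E')$.*

Let $(x,y)\in S(E)$, and let $a,b\ge0$ with $a^2+b^2\le\rho^2$. By (i), it suffices to show $Y_{E'}(x+a)>y+b$. Write $\bar w=w_{E'}^*$ and $\{w>0\}=[0,h)$, and put $Y_0=\min(Y_E(x),h)$.

First, $Y_0$ maximizes $\Phi_E(x,\cdot)$ and $Y_0>y$. If $Y_E(x)$ is finite, it is less than $x/k$. It is then at most $h$, because the integrand is negative on $(h,x/k)$. If $Y_E(x)=\infty$, maximality forces $h\ge x/k>y$, and the integrand vanishes beyond $h$.

Maximality at $Y_0$ gives $w(Y_0-)\ge(x-kY_0)_+$. For $\eta<Y_0$ we have $\bar w(\eta)\ge w(\eta)+a$, so
$$
\bar w(\eta)-(x+a-k\eta)_+\ge w(\eta)-(x-k\eta)_+ .
$$
For $Y_0\le\eta<Y_0+b$ we have
$$
\bar w(\eta)\ge w(Y_0-)+a-k(\eta-Y_0)\ge x+a-k\eta,
$$
so the integrand of $\Phi_{E'}(x+a,\cdot)$ is nonnegative there. Thus the maximum of $\Phi_{E'}(x+a,\cdot)$ over $[0,Y_0+b]$ is attained at $Y_0+b$. Hence $Y_{E'}(x+a)\ge Y_0+b>y+b$.

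**Step 4. The energy.** For $z\in\Sigma$ define
$$\tilde u(z)=\sup\{t>0:\ z\in S(\{u>t\})\},\qquad\sup\emptyset=0.$$
By (i)–(iii), $\tilde u$ is equimeasurable with $u$ and vanishes for $x>x_0$. By (4) and (iv), for small $\rho=|z-z'|$ and every $t>0$,
$$
\tilde u(z')>t\ \Longrightarrow\ z\in S\big(\{u>t\}^{(1+\sigma)\rho}\big). \tag{5}
$$
If $u$ is $L$-Lipschitz, this gives $\tilde u(z)\ge\tilde u(z')-L(1+\sigma)\rho$. So $\tilde u$ is Lipschitz.

It is a known principle that such a smoothing property implies a Pólya–Szegő inequality (see [BGGK]). Here is a direct proof. With $p'=p/(p-1)$ and $c_\varepsilon(\rho)=\varepsilon(\rho/\varepsilon)^{p'}/p'$, put
$$
u_\varepsilon(z)=\sup_{z'\in Q}\big[u(z')-c_\varepsilon(\operatorname{dist}(z,z'))\big],\qquad
\tilde u_\varepsilon(z)=\sup_{z'\in\Sigma}\big[\tilde u(z')-c_\varepsilon((1+\sigma)|z-z'|)\big].
$$
Only points at distance $O(\varepsilon)$ matter in these suprema.

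Suppose $\tilde u_\varepsilon(z)>t>0$. Then $\tilde u(z')>t':=t+c_\varepsilon((1+\sigma)\rho)$ for some $z'$ with $\rho=|z-z'|=O(\varepsilon)$. Since $\{u>t'\}^{(1+\sigma)\rho}\subset\{u_\varepsilon>t\}$, (5) gives $z\in S(\{u_\varepsilon>t\})$. By (ii) and integration in $t$,
$$
\int_\Sigma\frac{\tilde u_\varepsilon-\tilde u}{\varepsilon}\le\int_Q\frac{u_\varepsilon-u}{\varepsilon}.
$$
The integrands are uniformly bounded and supported in fixed bounded sets. At interior points of differentiability they tend to $(1+\sigma)^{-p}|\nabla\tilde u|^p/p$ and $|\nabla u|^p/p$. Let $\varepsilon\to0$ and then $\sigma\to0$.

The last assertion follows by testing with $(\tilde u-t)_+$ and letting $t\downarrow0$. $\square$

**Corollary 6.** *$F(\theta_1+\theta_2)\ge F(\theta_1)+F(\theta_2)$ whenever $\theta_1,\theta_2>0$ and $\theta_1+\theta_2<\pi/2$.*

*Proof.* Cut $T_{\theta_1+\theta_2}$ by a line of inclination $\theta_1$, placed so that the lower and upper parts have areas in the ratio $F(\theta_1):F(\theta_2)$. The line meets the interior of the base. The two parts are half-cells of openings $\theta_1$ and $\theta_2$. Apply Proposition 5 and Lemma 3. $\square$

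## 4. Partition into half-cells

**Proposition 7.** *Let $P$ be a convex $m$-gon in a Hadamard surface. Let $\beta,c>0$ satisfy $2m\beta+c|P|=2\pi$. Then $P$ can be partitioned into at most $2m$ half-cells $Q_j$, with bases on $\partial P$, such that*
$$\theta(Q_j)\ge\beta+c|Q_j|.$$

*Proof.* A *piece* is a convex polygon $C\subset P$ with a marked chain of $j$ consecutive sides of $P$ on its boundary, where $1\le j<m$. The rest of $\partial C$ is its free arc. Let $\alpha(C)$ be $\pi$ minus the sum of the exterior angles at the interior vertices of the free arc. The *weight* of $C$ is $2j\beta+c|C|$. Its *surplus* is $\alpha(C)$ minus its weight. A piece is *good* if its surplus is nonnegative. Pieces of zero area are discarded.

**Step 1. A partition into good pieces.** Let $v_0,\dots,v_{m-1}$ be the vertices. Let $W_j$ be the weight of the polygon $v_0\cdots v_j$, with its $j$ sides from $v_0$ to $v_j$ marked. Since $W_1=2\beta<\pi<2\pi-2\beta=W_{m-1}$, there is $j$ with $W_j\le\pi\le W_{j+1}$.

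Let $\Delta$ be the triangle $v_0v_jv_{j+1}$, and rename its vertices $Z_1,Z_2,Z_3$. Each of the three possibly degenerate caps of $P$ outside $\Delta$ has weight at most $\pi$.

For $O\in\Delta$, let $C_i(O)$ be the union of the cap opposite $Z_i$ and the triangle $OZ_{i+1}Z_{i+2}$. Then $\alpha(C_i)=\angle Z_{i+1}OZ_{i+2}$. The surplus $\sigma_i(O)$ is continuous on $\Delta\setminus\{Z_{i+1},Z_{i+2}\}$ and nonnegative on the open side opposite $Z_i$. Away from the vertices, $\sigma_1+\sigma_2+\sigma_3=0$.

If $\sigma_i(Z_i)\ge0$ for some $i$, take $C_i(Z_i)$ and the other two caps. Those caps have $\alpha=\pi$, so they are good.

Otherwise the sets
$$U_i=\{Z_i\}\cup\{O\in\Delta\setminus\{Z_1,Z_2,Z_3\}:\ \sigma_i(O)<0\}$$
are open in $\Delta$ and have no common point, and $U_i$ misses the side opposite $Z_i$. By the Knaster–Kuratowski–Mazurkiewicz lemma for open sets, they do not cover $\Delta$. An uncovered point $O$ gives good pieces $C_i(O)$.

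**Step 2. Reduction to one marked side.** Let $C$ be a good piece whose marked chain runs from $A$ to $B$ and has an interior vertex $Z$. For $z$ in the open free arc, the segment $zZ$ cuts $C$ into pieces $C_A(z)\ni A$ and $C_B(z)\ni B$.

We have $\alpha(C_A)+\alpha(C_B)=\alpha(C)$, so the two surpluses have nonnegative sum. They are continuous in $z$, because Gauss–Bonnet expresses $\alpha$ through $\mathcal K$ and the angles at the vertices of the marked chain.

If both pieces are good for some $z$, make that cut. Otherwise, by connectedness, one of them, say $C_A(z)$, is bad for every $z$. Then $C_B(z)$ is always good. Let $z\to A$ and cut along $AZ$. The limit of $C_B(z)$ is good by continuity. The other piece either has zero area, or has $\alpha=\pi\ge\alpha(C)$ and is good.

In each case the new pieces have fewer marked sides. Repeating, we obtain at most $m$ good pieces, each with one marked side, and these sides are distinct.

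**Step 3. Halving.** A good piece $C$ with one marked side $AB$ satisfies
$$
\alpha(C)=\pi-\gamma_A-\gamma_B-\mathcal K(C)\ge2\beta+c|C|.
$$
If $\gamma_A\ge\pi/2-\beta$, then $C$ is a half-cell with $H=A$ and opening at least $\alpha(C)-\beta$, as required. The same applies to $B$.

Otherwise, cut $C$ along the geodesic perpendicular to $AB$ at an interior point $H$. This gives two polygons $Q_A,Q_B$ with a right angle at $H$. The quantities $\theta(Q_A)-\beta-c|Q_A|$ and $\theta(Q_B)-\beta-c|Q_B|$ are continuous in $H$ and have nonnegative sum. As $H\to A$, the first tends to $\pi/2-\gamma_A-\beta>0$. Likewise the second is positive near $B$. So both are nonnegative for some $H$. $\square$

## 5. Proof of Proposition 4

### The inequality in class (b)

Apply Proposition 7 with $c=(2\pi-2m\beta)/|P|$. By Proposition 5 and (S$_n$),
$$
|Q_j|\Lambda(Q_j,\text{base})\ge F(\theta(Q_j))\ge s(\theta(Q_j)-\beta)\ge sc|Q_j|. \tag{6}
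$$
Lemma 3 gives $\mathcal F(P)\ge s(2\pi-2m\beta)$. Since $\mathcal F(R_n)=2nF(\pi/n)=s(2\pi-2n\beta)$, this is (1).

### The inequality in class (a)

Attach an abstract flat half-strip $e\times[0,\infty)$ to each side $e$ of $P$. At a convex vertex of angle $\gamma$, insert a flat sector of angle $\pi-\gamma$ between the two half-strips. At a reflex vertex, glue the two adjacent infinite edges directly to each other.

The result is a complete surface homeomorphic to the plane. It is flat except at the reflex vertices, which become cone points of angle $\gamma+\pi>2\pi$.

Consider the segments $e\times\{\varepsilon\}$. Next to a reflex vertex, they join without turning. Next to a convex vertex, extend them into the sector until they meet, which they do at the angle $\gamma$. They then bound a geodesic $m$-gon $P_\varepsilon\supset P$, all of whose angles are less than $\pi$, and $|P_\varepsilon|\to|P|$.

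Near a cone point the metric is $dr^2+(ar)^2d\vartheta^2$, with $a>1$ and $\vartheta\in\mathbb R/2\pi\mathbb Z$. Put $r_0=(a-1)\varepsilon/4$. Replace $ar$ by $\max(ar,r+r_0)$ on $r\ge-r_0$, smoothed convexly near $r=\varepsilon/4$. The new metric is smooth and has $K\le0$. It is unchanged for $r\ge\varepsilon/2$, and the area changes by $O(\varepsilon^2)$.

Thus $P_\varepsilon$ becomes a polygon of class (b) with $m$ sides. For small $\varepsilon$, a test function compactly supported in $P$ is a test function on $P_\varepsilon$ with the same integrals. Hence $\mathcal F(P)\ge\limsup\mathcal F(P_\varepsilon)$, and (1) follows.

### Equality in class (b)

Let $\mathcal F(P)=\mathcal F(R_n)$, so that $m=n$. Let $u\in W^{1,p}_0(P)$ be a positive minimizer. It satisfies $-\Delta_pu=\lambda u^{q-1}$ with $\lambda>0$.

Suppose $K<0$ on a disc inside $P$. Small smooth perturbations of the metric, compactly supported in that disc, keep $P$ in class (b). So they cannot decrease $\mathcal F$. Taking perturbations that preserve the area form, we find that the trace-free part of $|\nabla u|^{p-2}\,du\otimes du$ vanishes in the disc. Then $\nabla u=0$ there, contradicting the equation. Hence $P$ is isometric to a planar convex polygon.

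Since $u>0$, equality holds throughout (6) for every $j$. Thus $\theta(Q_j)=\pi/n$ and $|Q_j|=|P|/(2n)$. There are exactly $2n$ half-cells, so every side of $P$ is the base of a piece that was halved in Step 3. That piece has area $|P|/n$ and base angles $\pi/2-\pi/n$.

Every angle of $P$ is therefore at least $\pi-2\pi/n$, so $P$ is equiangular. Each piece lies in the isosceles triangle with the same base and base angles. Hence every side of $P$ is at least as long as the side of the regular $n$-gon $R$ with the same area and the same edge directions.

Subtracting edge vectors, we can write $P$ as a Minkowski sum $R+P'$ with $P'$ convex. Since $|P|=|R|$, the set $P'$ is a point.

### Equality in class (a) when $p=2$

Suppose equality holds and $P$ has a reflex vertex of angle $\omega>\pi$. Normalize the minimizer by $\int u^q=1$, so that $\lambda=\int|\nabla u|^2$. The function $u$ is positive and superharmonic. Hopf's lemma and comparison give $u\ge c\,r^{\pi/\omega}\sin(\pi\vartheta/\omega)$ near the vertex.

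Add to $P$ the isosceles triangle with legs $\varepsilon$ that fills the tip of the exterior sector. The new polygon has the same number of convex vertices, and its area is $|P|+O(\varepsilon^2)$.

Let $\phi\ge0$ be a bump of height one, supported in the new polygon, centered at the midpoint of a leg and of radius comparable to $\varepsilon$. Then $\int|\nabla\phi|^2\le C$. With $I=\int_Pu^{q-1}\phi$,
$$
\int_P\nabla u\cdot\nabla\phi=\lambda I-\delta,\qquad
\delta=\int_{\partial P}|\nabla u|\,\phi\ge c\,\varepsilon^{\pi/\omega}.
$$
Hölder's inequality gives $\|u+t\phi\|_q\ge1+tI$. For $t=\delta/C$ we obtain
$$
\frac{\int|\nabla(u+t\phi)|^2}{\|u+t\phi\|_q^2}\le\lambda-c'\varepsilon^{2\pi/\omega}.
$$
Since $2\pi/\omega<2$, the new polygon has smaller $\mathcal F$ for small $\varepsilon$. This contradicts (1). So $P$ is convex, and the previous case applies.

This proves Proposition 4 and Theorem 1. $\square$

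## 6. The supporting line for general $p$

We prove (S$_n$) for large $n$. Put $\theta=\pi/n$, $\tau=\tan\theta$, $T=T_\theta$ and $\langle\cdot\rangle=\langle\cdot\rangle_T$. Take $R_n$ centered at the origin, with inradius one and fundamental triangle $T$. Unless stated otherwise, constants depend only on $p$ and $q$.

### 6.1. The minimizer

We use the following standard facts. The positive minimizer on $R_n$, or on a disc, is unique up to a factor [DS, Ld]. It is $C^1$ in the interior, with the usual local estimates [To]. For $q=p$ it is log-concave ([Sa], extended to polygons by approximation).

Let $u$ be the minimizer on $R_n$ with $\langle u^q\rangle=1$. By uniqueness it has dihedral symmetry, so it also minimizes on $T$. Put $e=|\nabla u|^p$ and $\lambda=\langle e\rangle$. For $\phi\in W^{1,p}(T)$ vanishing on the base,
$$
\langle|\nabla u|^{p-2}\nabla u\cdot\nabla\phi\rangle=\lambda\langle u^{q-1}\phi\rangle. \tag{7}
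$$

As $n\to\infty$, compactness, uniqueness and convergence of the energies show that $u$ tends to the radial minimizer $u_0$ of the unit disc. The convergence is strong in $W^{1,p}(\mathbb R^2)$ and locally uniform in the disc. Also $\lambda\to\lambda_0>0$.

The radial equation is $r|u_0'|^{p-1}=\lambda_0\int_0^r t\,u_0^{q-1}dt$. It shows that $e_0=|u_0'|^p$ is continuous on $[0,1]$, is $C^1$ on $[\frac12,1]$, and satisfies $e_0(1)>0$. By symmetry, $\langle|e-e_0(x)|\rangle\to0$. In the same sense, $\hat e=e+u^{q-1}|\nabla u|$ converges to a bounded function of $x$.

In $T$ we have $u_y\le0$ and $u_\vartheta\ge0$, where $\vartheta$ is the polar angle. For the first inequality, polarize $u$ across the lines $y=y_0>0$. For the second, fix $\vartheta_0\in(0,\theta)$. For $0<t<\theta$, exchange the values at the angles $\vartheta_0\pm t$ where necessary so that the larger one is at $\vartheta_0+t$, and extend $2\theta$-periodically. Both operations preserve $W_0^{1,p}(R_n)$, the energy and the distribution. By uniqueness, both leave $u$ unchanged.

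With $\eta=y/x$, we may therefore write on $T$
$$
\nabla u=|\nabla u|\,\nu,\qquad \nu=-\frac{(1,m)}{\sqrt{1+m^2}},\qquad 0\le m\le\eta\le\tau ,
$$
taking $m=\eta$ where $\nabla u=0$. Define
$$\mathbb E[f]=\langle ef\rangle/\lambda,\qquad \kappa=\mathbb E[\nu_2^2]/\tau^2\in[0,1].$$

### 6.2. A boundary-layer estimate

**Lemma 8.** *$(\frac13-\kappa)/\tau^2\to+\infty$ as $n\to\infty$.*

*Proof.* Let $V$ be a Lipschitz vector field tangent to the sides of $T$. Transporting $u$ by the flow of $V$ and using minimality gives
$$
\langle e\,(\operatorname{div}V-p\,\nu\cdot DV\nu)\rangle=\frac{p\lambda}q\langle u^q\operatorname{div}V\rangle .
$$
Put $\chi(\eta)=(\tau^2\eta-\eta^3)/3$ and take
$$V=Z(x)\chi'(\eta)\,(1,\eta)+\big(0,\ x\,\zeta(x)\chi(\eta)\big).$$
Here $Z$ and $\zeta$ are smooth on $[0,1]$, and $Z$ vanishes on $[0,\frac12]$ and at $1$. With $H=|Z|+|Z'|+|\zeta|$, direct computation gives
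$$
\operatorname{div}V=(Z'+Z/x+\zeta)\chi',
$$
$$
\nu\cdot DV\nu=Z'\chi'+2\eta(\eta-m)Z/x+x\zeta'\chi m+O(\tau^4H+\tau^6|\zeta'|).
$$

The function $\chi$ vanishes at $0$ and at $\tau$, and $|u_y|\le\tau|\nabla u|$. So integration by parts in $y$ gives $\langle u^q\operatorname{div}V\rangle=O(\tau^4\langle H\hat e\rangle)$. Therefore
$$
\Big\langle e\Big[\Big(\zeta+\frac Zx-(p-1)Z'\Big)\chi'-2p\,\eta(\eta-m)\frac Zx-p\,x\zeta'\chi m\Big]\Big\rangle
=O\big(\tau^4\langle H\hat e\rangle+\tau^6\|\zeta'\|_\infty\big). \tag{8}
$$

Let $\mathcal S=\langle e\,\eta(\eta-m)\rangle\ge0$. With $Z=0$ and $\zeta=1$, (8) says that $\langle e(\tau^2/3-\eta^2)\rangle=O(\tau^4)$. Hence
$$
\lambda\tau^2(\tfrac13-\kappa)\ge\langle e(\eta^2-m^2)\rangle-C\tau^4\ge\mathcal S-C\tau^4 .
$$
It remains to show that $\mathcal S/\tau^4\to\infty$.

Suppose $\mathcal S\le M\tau^4$ along a subsequence. Fix $Z$ and take $\zeta=(p-1)Z'-Z/x$. Since $0\le\chi\le\tau^2\eta$, replacing $m$ by $\eta$ in the last term on the left of (8) costs only $O(\|\zeta'\|_\infty M\tau^6)$. The mean of $\eta\chi$ over $[0,\tau]$ is $2\tau^4/45$. Divide (8) by $\tau^4$ and pass to the limit:
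$$
\Big|\int_0^1x^2e_0\,\zeta'\,dx\Big|\le C(M+1)\int_0^1|Z'|\,dx .
$$
Integration by parts now gives
$$e_0(1)\,|Z'(1)|\le C(M+1)\int_0^1|Z'|\,dx$$
for every admissible $Z$. This fails for $Z$ concentrated near $1$. $\square$

### 6.3. Changing the angle

**Lemma 9.** *Let $n$ be large, $0<\varphi\le4\theta$ and $d=\tan^2\varphi-\tau^2$. Then*
$$
\frac{F(\varphi)}{F(\theta)}\ge\frac{\tan\varphi}{\tau}\,(1-\kappa d-C_0d^2).
$$

*Proof.* Put $\mu=\tan\varphi/\tau\le5$ and $\nabla_\mu v=(v_x,v_y/\mu)$. Let $v\ge0$ be Lipschitz on $T$, vanishing near the base, with $\langle v^q\rangle=1$. Put $\lambda'=\langle|\nabla_\mu v|^p\rangle$. A vertical stretch shows that
$$F(\varphi)/F(\theta)=\mu\inf_v(\lambda'/\lambda)^{2/p}.$$
So it suffices to prove
$$
(\lambda/\lambda')^{2/p}\le1+\kappa d+Cd^2. \tag{9}
$$

Set
$$
\rho^2=\nu_1^2+\mu^2\nu_2^2=1+d\,\nu_2^2/\tau^2,\qquad A=\rho|\nabla_\mu v|,\qquad a=\nu\cdot\nabla v,\qquad B=\frac vu|\nabla u| .
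$$
Then $a\le A$ and $|\rho^2-1|\le|d|$. For each fixed $r>0$, Taylor's formula gives
$$\mathbb E[\rho^r]^{2/r}=1+\kappa d+O(d^2). \tag{10}$$
Testing (7) with $v^q/u^{q-1}$, as in Picone's identity, gives
$$
\lambda=\big\langle|\nabla u|^{p-q}\big(qB^{q-1}a-(q-1)B^q\big)\big\rangle. \tag{11}
$$

**The case $q<p$.** Put $r=pq/(p-q)$. By the inequalities of Young and Hölder,
$$
\lambda\le\langle|\nabla u|^{p-q}A^q\rangle\le(\lambda')^{q/p}\big(\lambda\,\mathbb E[\rho^r]\big)^{1-q/p}.
$$
Together with (10), this is (9).

**The case $q=p$.** Put $\Theta=\lambda-\lambda'\,\mathbb E[\rho^p]$. By (10) it suffices to show $\Theta\le Cd^2$. We may assume $\Theta\ge0$, so that $\langle A^p\rangle\le C$. Define
$$
D=A^p-pB^{p-1}a+(p-1)B^p\ \ge\ c\,(A^{p/2}-B^{p/2})^2+pB^{p-1}(A-a),
$$
and let $\varepsilon^2=\langle D\rangle$. By (11), $\varepsilon^2=\langle A^p\rangle-\lambda\le C$. It follows that
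$$
\varepsilon^2+\Theta=\big\langle(\rho^p-\mathbb E[\rho^p])(|\nabla_\mu v|^p-e)\big\rangle\le C|d|\,\big\langle\big||\nabla_\mu v|^p-e\big|\big\rangle .
$$
The bound $\Theta\le Cd^2$ therefore follows once we prove
$$
\big\langle\big||\nabla_\mu v|^p-e\big|\big\rangle\le C(\varepsilon+|d|). \tag{12}
$$

The lower bound on $D$ and Cauchy–Schwarz give $\langle B^p\rangle\le C$ and $\langle|A^p-B^p|\rangle\le C\varepsilon$. Also $B^p=ge$, where $g=(v/u)^p$. So (12) reduces to
$$\langle e|g-1|\rangle\le C(\varepsilon+|d|). \tag{13}$$

*A gradient bound for $g$.* We have $u|\nabla u|^{p-1}\nabla g=pB^{p-1}(\nabla v-B\nu)$. In the direction $\nu$,
$$B^{p-1}|a-B|\le|A^p-B^p|+D.$$
For the vertical direction, note that the unit vector $\nu_\mu=(\nu_1,\mu\nu_2)/\rho$ satisfies
$$\big|\nabla_\mu v-|\nabla_\mu v|\,\nu_\mu\big|^2=2A(A-a)/\rho^2.$$
Moreover $|\mu^2/\rho^2-1|\,|\nu_2|\le C|d|/\tau$. Taking second components gives
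$$
|v_y-B\nu_2|\le C\sqrt{A(A-a)}+CA|d|/\tau+|A-B|.
$$
Multiplying by $B^{p-1}$ and using Cauchy–Schwarz, we obtain
$$
J:=\big\langle u|\nabla u|^{p-1}\big(|\nu\cdot\nabla g|+\tau|g_y|\big)\big\rangle\le C(\varepsilon+|d|). \tag{14}
$$

*A lower bound for $|\nabla u|$.* On the disc of radius $3/4$ we have $c\le u\le C$, and so $-\Delta_pu\ge c$. For $x\le\frac12$, the minimum of $u$ on the circle of radius $x$ is $u(x,0)$. Comparison with a radial solution gives $u(0)-u(x,0)\ge cx^{p'}$. By monotonicity, $u(0)-u(z)\ge cx^{p'}$ for all $z=(x,y)\in T$. Log-concavity now gives
$$|z|\,|\nabla u(z)|/u(z)\ge\log\big(u(0)/u(z)\big)\ge cx^{p'}.$$
Hence
$$|\nabla u|^{p-1}\ge c\,x\,u^{p-1}\quad\text{on }T. \tag{15}$$

*A Poincaré inequality.* Use coordinates $(x,t)\in(0,1)^2$ with $y=\tau xt$, and denote the derivatives by $\partial_1,\partial_2$. Since $|\eta-m|\le\tau$,
$$|\partial_1g|+|\partial_2g|\le C(|\nu\cdot\nabla g|+\tau|g_y|).$$
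The weight $u^p$ is nonincreasing in $x$ for fixed $t$, and is comparable to $1$ for $x\le\frac12$. So, for fixed $t$,
$$
\int_0^\xi u^px\,dx\le C\xi^2u^p(\xi,t)\quad(\xi\le\tfrac12),\qquad
\int_\xi^1u^px\,dx\le C\xi^2u^p(\xi,t)\quad(\xi\ge\tfrac14).
$$
Apply the $L^1$ Poincaré inequality on $[\frac14,\frac12]\times[0,1]$, and then integrate along the lines $t=\text{const}$ using these bounds. For some constant $g_0$ we get
$$
\langle u^p|g-g_0|\rangle\le C\iint x^2u^p\,(|\partial_1g|+|\partial_2g|)\,dx\,dt\le CJ,
$$
where the last step uses (15). Since $\langle u^pg\rangle=\langle u^p\rangle=1$, we may replace $g_0$ by $1$.

Finally, test (7) with $u|g-1|$:
$$
\langle e|g-1|\rangle\le\lambda\langle u^p|g-1|\rangle+J\le CJ.
$$
With (14), this proves (13). $\square$

### 6.4. Proof of (S$_n$)

Let $f(\varphi)=\tan\varphi\,(1-\kappa d-C_0d^2)$, with $d=\tan^2\varphi-\tau^2$. Then $f(0)=0$ and $f(\theta)=\tau$. Put $\epsilon_n=2-6\kappa$. Lemma 8 gives $\epsilon_n/\theta^2\to+\infty$. Hence, uniformly on $(0,4\theta]$,
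$$
f''(\varphi)=\varphi\,\big(2-6\kappa+O(\theta^2)\big)=(1+o(1))\,\epsilon_n\varphi>0 .
$$

Let $s(\varphi-\beta)$ be the tangent to $F(\theta)f/\tau$ at $\theta$. Strict convexity and $f(0)=0$ give $s>0$ and $0<\beta<\theta$. By Lemma 9, $F(\varphi)\ge s(\varphi-\beta)$ on $(0,4\theta]$, with equality exactly at $\theta$.

For $2\theta\le\varphi\le4\theta$ we also have
$$
\frac{f(\varphi)}{\varphi}-f'(\theta)=\epsilon_n\Big(\frac{\varphi^2}6-\frac{\theta^2}2+o(\theta^2)\Big)>0,
$$
so $F(\varphi)\ge s\varphi$ on that interval. Every $\varphi\in(4\theta,\pi/2)$ is a sum of numbers in $[2\theta,4\theta]$. Corollary 6 then gives $F(\varphi)\ge s\varphi>s(\varphi-\beta)$.

This proves (S$_n$) for all large $n$, and with it Theorem 2. $\square$
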